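# Optimal shape-independent bound on excitonic binding in quantum wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between the binding energy $E_b$ and the effective Bohr radius $a$ of an exciton in a quantum wire is studied analytically for the full three-dimensional effective-mass problem. We derive an exact sum rule which shows that all wires, whatever their cross-section, size and barriers, lie below a single curve $E_b={\cal E}(a)$. This curve belongs to an electron and a hole moving on two parallel lines, and it cannot be lowered. Wires of arbitrary cross-section approach it when they are scaled down. The optimal bound on the potential-to-kinetic energy ratio follows: it exceeds 4 for binding energies up to four effective Rydbergs, is below 4 from twelve Rydbergs on, and tends to 2 as $2+4/\sqrt{E_b}$. Earlier numerical findings on the universality of this ratio are discussed.

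---

Quantum wires are attractive for excitonic optics because the one-dimensional Coulomb problem sets no ceiling on the binding energy $E_b$ [1]. In a real wire $E_b$ is finite and depends on the whole confinement profile. It is therefore important to know how much binding can be gained by designing that profile.

Rossi, Goldoni, and Molinari [2] addressed this point through multisubband calculations for V- and T-shaped wires. They introduced the effective Bohr radius $a=\langle 1/r\rangle^{-1}$ and found that all their samples fall on one curve, $E_b\propto 1/a$. The ratio $\alpha$ between the mean Coulomb and kinetic energies was close to 4, whereas the virial theorem gives 2 in the bulk. They concluded that $\alpha$ is a constant of strongly confined wires, and that at fixed $a$ nothing is gained by changing the shape.

Later work questioned the first of these conclusions. For wires with infinite barriers, Zhang and Mascarenhas [3] found that $\alpha$ varies with size and approaches 2 from above as the confinement becomes stronger. Variational studies of shallow donors have addressed the same issue [4]. The thin-wire limit of the energy is also well understood [1,5], and has been treated rigorously for nanotubes and for atoms in strong magnetic fields [6]. All these results, however, concern particular geometries or limiting regimes.

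The second conclusion has thus remained open. If $\alpha$ is not a constant, some untested profile might give a much larger $\alpha$, and hence a larger $E_b$ at the same $a$. To our knowledge, neither the best possible value nor the geometry that yields it has been identified.

In this letter we determine both, with no variational ansatz and no truncation of the subbands. We consider parabolic bands, a uniform dielectric constant, and position-independent masses along the wire. Energies and lengths are measured in the effective Rydberg and Bohr radius built with the reduced mass along the wire. After the free center-of-mass motion is removed, the Hamiltonian is

$$
H=-\partial_z^2+h-\frac{2}{r},\qquad r=\sqrt{z^2+\rho^2}. \tag{1}
$$

Here $z$ and $\rho$ are the longitudinal and transverse electron-hole separations. The operator $h$ is the sum of the transverse electron and hole Hamiltonians, measured from the bottom of its spectrum, so that $h\ge0$. The two confining potentials are arbitrary functions of the transverse coordinates, bounded below, with hard walls allowed. Anisotropic transverse masses and a magnetic field along the wire may be included.

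Let $\psi$ be any normalized eigenstate with energy $-E_b<0$, and let $\langle\ldots\rangle$ denote its expectation values. As in Ref. [2], we set

$$
\langle V\rangle=\Big\langle\frac2r\Big\rangle=\frac2a,\qquad
\langle K\rangle=\langle V\rangle-E_b,\qquad
\alpha=\frac{\langle V\rangle}{\langle K\rangle}. \tag{2}
$$

We compare this state with a *biwire*, in which the carriers move on two parallel lines at distance $d$. Its normalized ground state $n(z)$ is even and positive, and solves the familiar soft-core equation

$$
-n''-\lambda u\,n=-S(d,\lambda)\,n,\qquad u=\frac2R,\quad R=\sqrt{z^2+d^2}. \tag{3}
$$

The coupling is $\lambda=1$ unless stated otherwise. As $d$ grows, $S(d,1)$ decreases strictly from $\infty$ to 0, so there is exactly one biwire with any given binding energy $E$. We call $V_*(E)$ its mean Coulomb energy, and put $K_*=V_*-E$ and $\alpha_*=V_*/K_*$. We show below that $V_*$ increases from 0 to $\infty$. The equation $V_*({\cal E})=2/a$ then defines a curve ${\cal E}(a)$ with no free parameters.

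Three results will be established. First, *every bound state of every wire satisfies*

$$
\langle V\rangle>V_*(E_b),\quad\text{i.e.,}\quad E_b<{\cal E}(a),\quad\text{i.e.,}\quad \alpha<\alpha_*(E_b). \tag{4}
$$

This bound is optimal: each point with $0<E_b\le{\cal E}(a)$ is a limit of ground states of wires.

Second, *the optimal ratio obeys, for all $E>0$,*

$$
2+\frac{4}{\sqrt E}<\alpha_*(E)<2+\frac{4}{\sqrt{E+4}-2}. \tag{5}
$$

Third, *the bound becomes an equality for thin wires of any shape.* Take a wire in zero magnetic field whose lowest electron and hole subbands are nondegenerate and separated by a gap from the rest of the transverse spectrum. Multiply its transverse lengths by $L$ and its confining potentials by $L^{-2}$. As $L\to0$, its ground state satisfies

$$
E_b={\cal E}(a)\,\big[1-O(\sqrt L)\big]. \tag{6}
$$

We begin with some properties of the biwire whose binding energy is $E=E_b$. Let $N=n^2$ and $w=-n'/n$, and let $\langle\ldots\rangle_*$ be the average with weight $N$. Then $K_*=\langle w^2\rangle_*$, and

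$$
w'=w^2+u-E,\qquad (Nw')'=Nu'. \tag{7}
$$

Since $u'<0$ for $z>0$ and $Nw'$ vanishes at infinity, $w'>0$. Moreover $|w|\le\sqrt E$, because otherwise the inequality $w'\ge w^2-E$ would make $w$ diverge at a finite $z$.

We also need the odd function

$$
s=\frac1N\int_0^z(u-V_*)N\,dz,\qquad s'=2ws+u-V_* . \tag{8}
$$

Equations (7) and (8) give $[N(w-s)]'=N(K_*-w^2)$. Thus both $Ns$ and $N(w-s)$ vanish at $0$ and at $\infty$, and their derivatives change sign once, from positive to negative. It follows that

$$
0<s<w\qquad(z>0). \tag{9}
$$

From these functions we construct three weights. Put

$$
t=\frac{z^2}{R^2},\quad B=\frac{3z}{R^2},\quad D=2w+B,\quad M=\frac N{R^3},\quad I=\int_0^z s\,dz,
$$

so that $M'=-DM$. With the constant $c=2\int_0^\infty IM\,dz\big/\int_0^\infty M\,dz$, define

$$
g=\frac1M\int_0^z(c-2I)M\,dz,\qquad f=Bg,\qquad q=1+f-2g' . \tag{10}
$$

The function $g$ is smooth and odd, while $f$ and $q$ are smooth and even. By construction,

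$$
g'=f+2wg+c-2I . \tag{11}
$$

For $z>0$, $I$ increases and the integral in Eq. (10) vanishes at infinity. Hence $g>0$ and $f>0$ there. Writing $g=M^{-1}\int_z^\infty(2I-c)M\,dz$, and using $D\ge 2w(1)$ for $z\ge1$, one finds $g=O(z)$. By Eqs. (7), (8) and (11), all its derivatives grow at most polynomially.

We now return to the real wire. Below, a prime means $\partial_z$, and integrals containing $\psi$ run over all coordinates. Since $h$ does not act on $z$, the state obeys two hypervirial relations [7,8]:

$$
\int f|\psi'|^2+\langle fh\rangle=\Big\langle f\Big(\frac2r-E\Big)+\frac{f''}2\Big\rangle , \tag{12}
$$

$$
2\int g'|\psi'|^2=\Big\langle\frac{g'''}2+\frac{2gz}{r^3}\Big\rangle . \tag{13}
$$

An integration by parts also gives

$$
\int q|\psi'|^2=\int q|\psi'+w\psi|^2+\langle(qw)'-qw^2\rangle . \tag{14}
$$

Because $q-f+2g'=1$, these three relations combine into an expression for $\int|\psi'|^2$. With $x=R/r$ and $gz=fR^2/3$, the terms that depend on $r$ are

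$$
\frac{2gz}{r^3}-\frac{2f}r=\frac{fu}3(x-1)^2(x+2)-\frac{2fu}3 .
$$

Therefore

$$
\int|\psi'|^2=\int q|\psi'+w\psi|^2+\langle fh\rangle+\frac13\big\langle fu\,(x-1)^2(x+2)\big\rangle+\langle\Lambda\rangle ,
$$

where

$$
\Lambda=(qw)'-qw^2+fE-\tfrac23fu+\tfrac12(g'''-f'') .
$$

The weights have been chosen so that $\Lambda$ is a constant. Indeed, Eq. (11) gives $\frac12(g'''-f'')=(wg)''-s'$ and $f'-g''=2s-2(wg)'$. Using also $w''=2ww'+u'$ and $gu'=-fu/3$, we obtain

$$
\begin{aligned}
\Lambda&=(1-2g')(u-E)+w(f'-g'')+2ww'g+2w'g'-s'\\
&=u-E+2g'(w'-w^2-u+E)+2ws-s'=V_*-E ,
\end{aligned}
$$

where the last step uses Eqs. (7) and (8). Since $\langle V\rangle=E+\int|\psi'|^2+\langle h\rangle$, we arrive at the exact sum rule

$$
\boxed{\;\langle V\rangle-V_*(E_b)=\int q\,|\psi'+w\psi|^2+\big\langle(1+f)h\big\rangle+\frac13\Big\langle fu\Big(\frac Rr-1\Big)^2\Big(\frac Rr+2\Big)\Big\rangle\;} \tag{15}
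$$

The three terms measure, respectively, the departure of the longitudinal motion from that of the biwire, the admixture of higher subbands, and the spread of $\rho$ around $d$. The second term is non-negative. The third is strictly positive, because the set $\rho=d$ has zero measure. The first inequality in Eq. (4) therefore follows once we show that $q>0$.

To this end we prove that, for $z>0$,

$$
w/z\ \text{ and }\ s/z\ \text{ are nonincreasing},\qquad wR/z\ \text{ is increasing}. \tag{16}
$$

We use the following observation. Suppose that $z^2N\varphi'$ vanishes at $0$ and at $\infty$, and that its derivative has the sign of a function $\Theta$ which increases wherever $\varphi'>0$. Then $\varphi'\le0$. Otherwise, on a maximal interval where $\varphi'>0$, the quantity $z^2N\varphi'$ would rise from zero and return to zero. This would force $\Theta$ to pass from positive to negative values, which is impossible.

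For $\varphi=w/z$, differentiation of Eq. (7) gives

$$
(z^2N\varphi')'=2z^2N\,(\varphi^2-R^{-3}).
$$

The observation applies, so $w/z$ is nonincreasing, and $(D/z)'<0$.

Next, the positive function $y=R^3w'$ obeys $y'=Dy-2z$. Hence

$$
(My'/z)'=M\,(D/z)'\,y<0 .
$$

As $My'/z$ vanishes at infinity, $y$ is increasing. It follows that $w=\int_0^z yR^{-3}dz<yz/(d^2R)$, that is,

$$
zw'>(1-t)\,w . \tag{17}
$$

This is equivalent to $(wR/z)'>0$.

Finally, for $\varphi=s/z>0$, differentiation of Eq. (8) gives

$$
(z^2N\varphi')'=2z^2M\,\big[\varphi\,(y+R^3w/z)-1\big].
$$

Both $y$ and $R^3w/z$ are positive and increasing, so the observation applies again. This completes the proof of Eq. (16).

Equations (9) and (16) bound $I$ from both sides:

$$
\frac{zs}2\le I\le\int_0^z w\,dz\le\frac{wR}z\,(R-d)=\frac{zwR}{R+d}\le\frac{zw(1+t)}2 . \tag{18}
$$

The upper bound controls the constant $c$. For $\xi=z(1+t)$ we have $\int_0^\infty(D\xi-\xi')M\,dz=-[\xi M]_0^\infty=0$, while

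$$
D\xi-\xi'=2zw(1+t)+5t^2-1>4I-1 .
$$

Thus $2c<1$. The lower bound in Eq. (18) now shows that

$$
m\equiv1-2c+4I>2zs .
$$

Let $A=4w+B$ and $C=A'+AB/2$. By Eqs. (10) and (11), $q=m-Ag$. We differentiate this relation and substitute $g'=(1+Bg-q)/2$ and $g=(m-q)/A$. The result is

$$
q'-\Big(\frac A2+\frac CA\Big)q=-J,\qquad J=\frac A2+\frac{Cm}A-4s . \tag{19}
$$

Explicitly, $C=4w'+2wB+(3-\tfrac32t)/R^2$. Equation (17) then gives $zC>4w(1-t)+6wt\ge4w$, so that $Cm>8ws$. Using $s<w$, we find

$$
AJ>\frac{A^2}2-4s(A-2w)>\frac{A^2}2-4w(A-2w)=\frac{B^2}2>0 .
$$

By Eq. (19), the product $q\exp[-\int_1^z(A/2+C/A)\,dz]$ is therefore strictly decreasing. It tends to zero at infinity, because $A/2+C/A>2w$ and $q$ grows at most polynomially. Hence it is positive, and $q>0$ for all $z>0$. This proves that $\langle V\rangle>V_*(E_b)$.

We turn to the shape of the limiting curve. The virial theorem for Eq. (3) reads $2K_*=\langle2z^2/R^3\rangle_*$. Therefore

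$$
X\equiv V_*-2K_*=E-K_*=2\big\langle(z/R)'\big\rangle_*=4\big\langle wz/R\big\rangle_*>0 . \tag{20}
$$

In particular $E<V_*<2E$, and $\alpha_*=2+X/K_*$.

The Schwarz inequality gives $X<4\sqrt{K_*}$. Since $E=K_*+X$, this implies $\sqrt{K_*}>\sqrt{E+4}-2$, and the upper bound in Eq. (5) follows. On the other hand, $wR/z$ increases to a limit not larger than $\sqrt E$. Hence $K_*=\langle w^2\rangle_*<\sqrt E\,X/4$, which is the lower bound.

To obtain the slope of the curve we let $\lambda$ vary. Differentiating the Riccati equation shows that, at $\lambda=1$, $\partial_\lambda w=s$ and $\partial_\lambda\ln N=2\langle I\rangle_*-2I$. The Hellmann-Feynman theorem gives $\partial_\lambda S=\langle u\rangle_*$ and $\partial_dS=-2\lambda d\int M\,dz$. One more differentiation with respect to $\lambda$, with an integration by parts in the second formula below, yields

$$
\frac{dV_*}{dE}=\frac{\partial_\lambda\partial_dS}{\partial_dS}=1+2\langle I\rangle_*-c,\qquad
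\partial_\lambda^2S=2\langle s^2\rangle_*<2K_* . \tag{21}
$$

Since $I$ increases with $|z|$ while $R^{-3}$ decreases, $0<c<2\langle I\rangle_*$. Also, $2\langle I\rangle_*<2\langle zw\rangle_*=1$. Thus

$$
1<\frac{dV_*}{dE}<2 . \tag{22}
$$

The curve ${\cal E}(a)$ is therefore well defined, and the three forms of Eq. (4) are equivalent. Solving $V_*<2K_*+4\sqrt{K_*}$ for $K_*$ also gives the convenient estimate

$$
E_b<{\cal E}(a)<\frac1a+2\sqrt{1+\frac1a}-2 . \tag{23}
$$

One point of the curve is known in closed form [9].

To see that Eq. (4) is optimal, let $G(\lambda)$ be the ground-state binding energy of a wire whose Coulomb term is multiplied by $\lambda$. Using the ground state at $\lambda=1$ as a trial function gives, for either sign of $\epsilon$,

$$
G(1+\epsilon)\ge G(1)+\epsilon\langle V\rangle . \tag{24}
$$

Now confine the electron and the hole in two hard-wall tubes of radius $\delta$, with axes a distance $d$ apart. Then $|\rho-d|\le2\delta$, so that

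$$
S(d+2\delta,\lambda)\le G(\lambda)\le S(d-2\delta,\lambda).
$$

Letting first $\delta\to0$ and then $\epsilon\to0^\pm$ in Eq. (24), we find $E_b\to S(d,1)$ and $\langle V\rangle\to\partial_\lambda S=V_*$. Every point of the curve is thus approached. The same argument applies to a thin core surrounded by a thin coaxial shell of radius $d$.

Points below the curve are reached by adding a second, disconnected electron tube whose subband is lower by $\Delta$, with $0<\Delta<S(d,1)$. If this tube is far enough away, the exciton ground state is unchanged, but the free-pair threshold drops. Hence $E_b$ is reduced by $\Delta$ at fixed $a$.

It remains to derive Eq. (6). Let $\Phi$ be the transverse pair ground state of the scaled wire. It is bounded and decays exponentially, so $\langle\rho\rangle_\Phi=O(L)$ and $\langle1/\rho\rangle_\Phi=O(L^{-1})$. We choose $d=\exp\langle\ln\rho\rangle_\Phi$, which is proportional to $L$, and abbreviate $S(\lambda)=S(d,\lambda)$. Below, $\gamma$ stands for positive constants independent of $L$, and $\lambda$ ranges over a fixed interval in $[1,\infty)$.

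We first eliminate the higher subbands. Write a general state as $\chi(z)\Phi+\eta$, with $\eta$ orthogonal to $\Phi$ at each $z$, and let $T=\|\eta'\|^2+\langle\eta|h|\eta\rangle$. The subband gap gives $\|\eta\|^2\le\gamma L^2T$. The three-dimensional Hardy inequality then gives $\|\eta/r\|^2\le\gamma(T+L^{-2}\|\eta\|^2)\le\gamma T$. Furthermore,

$$
\|\chi\Phi/r\|^2\le\pi\langle1/\rho\rangle_\Phi\max|\chi|^2,\qquad \max|\chi|^2\le\|\chi\|\,\|\chi'\| .
$$

For small $L$, the Coulomb terms containing $\eta$ are therefore bounded in modulus by

$$
\gamma LT+\gamma\sqrt{LT}\max|\chi|\le T+\gamma L\big(\|\chi\|^2+\|\chi'\|^2\big).
$$

Let $G_1(\lambda)$ be the binding energy in the one-dimensional potential $-\lambda v$, where $v(z)=\langle2/r\rangle_\Phi$. The last estimate, together with the trial states $\chi\Phi$, yields

$$
G_1(\lambda)\le G(\lambda)\le G_1\Big(\frac\lambda{1-\gamma L}\Big)+\gamma L . \tag{25}
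$$

The same estimate places the essential spectrum above $-\gamma L$, so the ground state exists for small $L$.

We next compare $v$ with $u$. Our choice of $d$ cancels the logarithmic terms in $W(z)=\int_0^z(v-u)\,dz$, and leaves, for $z>0$,

$$
W=2\big\langle b(\rho/z)-b(d/z)\big\rangle_\Phi,\qquad b(\zeta)=\ln\frac{1+\sqrt{1+\zeta^2}}2 .
$$

The integral $\int_0^\infty b(\rho/z)\,dz$ is a finite constant times $\rho$, so $\int|W|\,dz\le\gamma L$. Let $\chi$ be the normalized ground state in either $-\lambda u$ or $-\lambda v$, with binding energy $\kappa^2$. The argument following Eq. (7) gives $|\chi'|\le\kappa\chi$, and hence $\max\chi^2\le\kappa$. Thus

$$
\Big|\int(v-u)\chi^2dz\Big|=2\Big|\int W\chi\chi'\,dz\Big|\le\gamma L\kappa^2 .
$$

Using each ground state as a trial function for the other problem, we get $G_1=S\,[1+O(L)]$.

The scaling relation $S(d,\lambda)=\lambda^2S(\lambda d,1)$ extends Eqs. (20) and (21) to all couplings, in the form $\lambda\partial_\lambda S<2S$ and $\lambda^2\partial_\lambda^2S<2S$. Since $S\to\infty$ as $L\to0$, Eq. (25) becomes $G(\lambda)=S(\lambda)[1+O(L)]$. Inserting this into Eq. (24) with $0<\epsilon\le1$ gives

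$$
\langle V\rangle\le V_*\big(S(1)\big)+\gamma\,(\epsilon+L/\epsilon)\,S(1).
$$

We take $\epsilon=\sqrt L$ and use Eqs. (4) and (22). The result is

$$
0<{\cal E}(a)-E_b<\langle V\rangle-V_*(E_b)\le\gamma\sqrt L\,E_b ,
$$

which proves Eq. (6). It also shows that $\alpha=\alpha_*(E_b)+O(\sqrt L)$. As $E_b$ grows at most like $\ln^2L$ [10], Eq. (5) gives

$$
\alpha=2+\frac4{\sqrt{E_b}}+O(E_b^{-1}) \tag{26}
$$

for every cross-section, with the shape entering only through the $O(\sqrt L)$ correction.

These results clarify the apparent conflict between Refs. [2] and [3]. A shape-independent law does exist in the strong-confinement limit, but it is the curve ${\cal E}(a)$, along which $\alpha$ is not constant. By Eq. (5), ratios larger than 4 are attainable whenever $E_b\le4$, that is, up to the ideal two-dimensional value. For $E_b\ge12$, no wire can reach $\alpha=4$. The samples of Ref. [2] have binding energies of at most 23.4 meV, about five GaAs Rydbergs, and so lie well below this threshold. The approach to 2 from above, found in Ref. [3] for specific wires, is established for arbitrary cross-sections by Eq. (26).

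The expectation of Ref. [2] that little can be gained at fixed $a$ now becomes a quantitative statement about all profiles. For example, a wire with $\alpha=4$ and $E_b=4$ has $1/a=8/3$, and Eq. (23) gives ${\cal E}(a)<4.5$. No change of shape or barriers at this radius can raise its binding energy by more than one eighth. The optimum at a given $a$ is approached by spatially indirect structures, in which the transverse electron-hole distance does not fluctuate. Our conclusions refer to the Hamiltonian (1). Valence-band mixing, a position-dependent longitudinal mass, and dielectric mismatch [11] are not covered.

In summary, an exact sum rule shows that the binding energy of an exciton in any quantum wire is smaller than that of the biwire with the same effective Bohr radius. This bound is optimal at every radius, and thin wires of arbitrary cross-section approach it. It replaces the empirical value $\alpha\simeq4$ with a universal function $\alpha_*(E_b)$, which fixes how much binding can be obtained by tailoring the confinement.

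---

[1] R. Loudon, Am. J. Phys. **27**, 649 (1959).

[2] F. Rossi, G. Goldoni, and E. Molinari, Phys. Rev. Lett. **78**, 3527 (1997). The definition of $\langle K\rangle$ is spelled out in Ref. [11].

[3] Y. Zhang and A. Mascarenhas, Phys. Rev. B **59**, 2040 (1999).

[4] M. de Dios-Leyva and L. E. Oliveira, Mater. Res. Soc. Symp. Proc. **692**, H6.34 (2002); J.-J. Liu, H. Su, and G.-C. Yang, Chin. J. Semicond. **23**, 925 (2002).

[5] M. Combescot and T. Guillet, Eur. Phys. J. B **34**, 9 (2003).

[6] H. D. Cornean, P. Duclos, and B. Ricaud, Ann. Henri Poincaré **8**, 135 (2007); R. Brummelhuis and P. Duclos, J. Math. Phys. **47**, 032103 (2006). Our derivation of Eq. (6) uses the same idea of projecting on the lowest transverse state and comparing with a one-dimensional model. The control of $\langle V\rangle$ and the connection with the optimal bound are added here.

[7] J. O. Hirschfelder, J. Chem. Phys. **33**, 1462 (1960).

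[8] Equation (12) is the real part of $\langle f\psi|(H+E)\psi\rangle=0$, and Eq. (13) is $\langle[H,g\partial_z+g'/2]\rangle=0$. The latter can be justified as in J. Weidmann, Bull. Am. Math. Soc. **73**, 452 (1967). Take first an odd $g$ of compact support. Let $U_\tau$ be the unitary group generated by $g\partial_z+g'/2$, which commutes with $h$. Let $Q$ be the quadratic form of $H+E$, and set $Q_\tau=Q(U_\tau\cdot,U_\tau\cdot)$. The eigenvalue equation gives $(Q_\tau-Q)(\psi,U_{-\tau}\psi)=0$. Since $|g|\le\text{const}\,|z|$, the forms $(Q_\tau-Q)/\tau$ are uniformly bounded by a multiple of $-\partial_z^2+1+1/r$, and the limit $\tau\to0$ gives Eq. (13). Polynomially growing weights are then admitted by a cutoff. Indeed, $h\ge0$, $2/r\le2/|z|$ and $E>0$ imply that $\psi$, $\psi'$ and $h^{1/2}\psi$ decay exponentially in $z$ in the $L^2$ sense; see S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

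[9] For $d=\sqrt2$, Eq. (3) has the solution $n\propto(1+R)e^{-R}$ with $S=1$; see W.-C. Liu and C. W. Clark, J. Phys. B **25**, L517 (1992). The substitution $z=d\sinh\theta$ then shows that ${\cal E}(a)=1$ at $a=(5\sqrt2K_0+9K_1)/(3\sqrt2K_0+5K_1)\simeq1.74$, where $K_0$ and $K_1$ are modified Bessel functions of argument $2\sqrt2$. Hence $\alpha_*(1)=2/(2-a)\simeq7.8$.

[10] Splitting the integral at $|z|=1$ and using $\max N\le\sqrt{K_*}$ gives $V_*\le4\sqrt{K_*}\,\mathrm{arsinh}(1/d)+2$. Therefore $S(d,1)=V_*-K_*\le4\,\mathrm{arsinh}^2(1/d)+2$.

[11] G. Goldoni, F. Rossi, and E. Molinari, "Excitonic effects in quantum wires," arXiv:cond-mat/9709291. There, dielectric mismatch is found to add about 3 meV to $E_b$ in a GaAs/AlAs T-shaped wire.
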